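\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[linktocpage=true,colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\setlist{font=\normalfont\upshape}
\numberwithin{equation}{section}
\let\newterm\emph

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\fp}{fp}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
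\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\D^{\mathrm{b}}}
\newcommand{\Dfg}{\D^{\mathrm{b}}_{\mathrm{fg}}}
\newcommand{\HCM}{\Hcal_{\mathrm{CM}}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\ed}{\mathsf{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\ }

\title{Artinian hearts and quotients of Cohen--Macaulay rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Hrbek and Martini: a commutative noetherian ring $R$ of finite Krull dimension is a quotient of a Cohen--Macaulay ring exactly when $\Dfg(R)$ is dual to the bounded derived category of a noetherian abelian category. We also prove their version for the category of all modules, and their identification of the abelian categories which occur. The argument works directly with local cohomology and needs no tilting theory, purity or contramodules.
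\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A dualizing complex over a commutative noetherian ring $R$ makes the bounded derived category $\Dfg(R)$ of finitely generated modules equivalent to its own opposite. In finite Krull dimension, Kawasaki's solution \cite{Kaw02} of Sharp's conjecture identifies the rings having such a complex with the quotients of Gorenstein rings. Hrbek and Martini \cite[Theorem~6.2]{HM24} found the Cohen--Macaulay counterpart: a finite-dimensional ring $R$ is a quotient of a Cohen--Macaulay ring if and only if $\Dfg(R)\cong\Db(\Bcal)^\op$ for some noetherian abelian category $\Bcal$. They also gave a criterion in terms of all $R$-modules, in which finite dimension is part of the conclusion, and they showed that $\Bcal$ is determined by $R$. The purpose of this paper is to prove all of this by elementary means; see Theorem~\ref{main}.

The original proof goes through large tilting theory. A codimension function gives a tilting complex \cite{HNS24}, which is shown to be product-complete. The theory of contramodules over its topological endomorphism ring \cite{PS22,Hrb24} turns product-completeness into a chain condition on the associated heart. For the converse, this is run backwards and combined with the classification of cotilting t-structures, with results on restrictable t-structures \cite{Sao17,PV21,HP23}, and with a flatness criterion from \cite{HNS24}. The general theorem on product-complete tilting complexes \cite[Theorem~3.6]{HM24}, which drives that proof, is neither used nor reproved here.

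We work with the Cohen--Macaulay complexes themselves. Over a quotient of a Cohen--Macaulay ring, an induction on supports shows that they form the heart of a t-structure in $\Dfg(R)$. This heart is artinian because a finite sequence of lengths drops lexicographically on passing to a proper subobject. It is derived equivalent to the finitely generated modules because every local cohomology class comes from one of its objects. Conversely, a Fitting-type argument shows that every artinian heart in $\Dfg(R)$ consists of Cohen--Macaulay complexes. The codimension function, universal catenarity and the condition on formal fibres are then read off from a single depth formula.

One deep result is shared with \cite{HM24}, namely Kawasaki's ring-theoretic description of quotients of Cohen--Macaulay rings (Theorem~\ref{Kawasaki}). It is applied once, at the end, after all of its hypotheses have been verified. From the theory of t-structures we quote only the existence of the t-structure attached to a filtration by supports \cite{AJS10} and the criterion of \cite{BBD82} for a realization functor to be an equivalence.

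Several steps have precedents. Proposition~\ref{restrict} is a special case of a theorem of Takahashi \cite[Theorem~5.5]{Tak23}, who derives it from Faltings' annihilator theorem. Our proof avoids the annihilator theorem, but like his it cuts down the support with a Koszul complex; noetherian induction is used for the same purpose in \cite{Bez00}. The d\'evissage in Lemma~\ref{annihilator} is adapted from Zhou \cite[Theorem~3.2]{Zho06}. The invariant in Lemma~\ref{artinian} is modelled on the ordinal length of a noetherian module \cite{Gul73}. Proposition~\ref{heart} is contained in \cite{HM24}, and there are general results behind its assertions on coherence \cite{Sao17} and on derived equivalence \cite{PV21}. Proposition~\ref{excellent} extends the known fact that a Cohen--Macaulay module of full support forces CM-excellence \cite[Remark~1.4]{Ces21}, and it treats the Cohen--Macaulay locus much as \cite[Lemma~5.3]{HM24} does. Lemma~\ref{small} uses compactness in bounded derived categories in the manner of \cite[\S 6]{Rou08}; compare \cite[\S 3]{HP23}.

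Section~\ref{s:prelim} fixes the notation and states the quoted results. In Section~\ref{s:restrict} we prove that the Cohen--Macaulay t-structure restricts to $\Dfg(R)$, and in Section~\ref{s:heart} we describe its heart. Section~\ref{s:artinian}, which is independent of these two, recovers the properties of the ring from an artinian heart. The theorem is assembled in Section~\ref{s:main}.

\section{Cohen--Macaulay complexes and t-structures}\label{s:prelim}

Throughout, $R$ is a commutative noetherian ring. We write $\D(R)$ for the derived category of all $R$-modules and $\Db(R)$ for its bounded part, and we regard $\Dfg(R)$ as the full subcategory of $\Db(R)$ of complexes with finitely generated cohomology. The standard t-structure is $(\D^{\le0},\D^{\ge0})$. Any other t-structure is written $(\Pcal^{\le0},\Pcal^{\ge0})$, with truncations $\tau^{\le n},\tau^{\ge n}$ and with cohomology functors $P^j$ taking values in its heart. These functors are $R$-linear. If the t-structure is bounded, every object $X$ is a finite extension of the objects $P^j(X)[-j]$.

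\subsection{Local cohomology}
For $X\in\D(R)$ and a prime $\pp$, let $H^i_\pp(X)$ be the $i$-th local cohomology of $X_\pp$ at the maximal ideal of $R_\pp$. The depth of $X_\pp$ is the least $i$ with $H^i_\pp(X)\ne0$. We use the following standard facts for $X,Y\in\Db(R)$.
\begin{enumerate}[(L1)]
\item $H^i_\pp(X)=\varinjlim_n\Ext^i_{R_\pp}(R_\pp/\pp^nR_\pp,X_\pp)$ is a $\pp$-torsion $R_\pp$-module. The functor $H^i_\pp$ preserves coproducts.
\item If $\pp$ is minimal in $\Supp X$, then $H^i_\pp(X)=H^i(X)_\pp$. In particular, $X=0$ if $H^i_\pp(X)=0$ for all $i$ and $\pp$.
\item If $X\in\Dfg(R)$, then $\Hom(X,Y)_\pp\cong\Hom(X_\pp,Y_\pp)$, and $X_\pp=0$ if and only if $H^i_\pp(X)=0$ for all $i$.
\end{enumerate}

Given any function $\ed\colon\Spec R\to\Zbb$, we call $X\in\Db(R)$ \newterm{$\ed$-Cohen--Macaulay} if $H^i_\pp(X)=0$ whenever $i\ne\ed(\pp)$. These complexes form a full subcategory $\Hcal^\ed$, and we put $\Acal^\ed=\Hcal^\ed\cap\Dfg(R)$.

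\begin{lemma}\label{formula}
Let $\Tcal$ be $\Db(R)$ or $\Dfg(R)$, with a bounded t-structure whose heart is contained in $\Hcal^\ed$. Then each $H^{\ed(\pp)}_\pp$ is exact on the heart, and there are natural isomorphisms
\begin{equation}\label{e:formula}
H^{\ed(\pp)}_\pp(P^jX)\cong H^{\ed(\pp)+j}_\pp(X)\qquad(X\in\Tcal,\ j\in\Zbb).
\end{equation}
Moreover, the heart equals $\Hcal^\ed\cap\Tcal$.
\end{lemma}
\begin{proof}
Exactness follows from the long exact sequence. By boundedness, $H^i_\pp$ vanishes on $\Pcal^{\le n}$ for $i>\ed(\pp)+n$ and on $\Pcal^{\ge n}$ for $i<\ed(\pp)+n$, so the truncation triangles give \eqref{e:formula}. If $X\in\Hcal^\ed\cap\Tcal$, then \eqref{e:formula} and (L2) give $P^jX=0$ for $j\ne0$.
\end{proof}

\subsection{Abelian categories and realization}\label{ss:abelian}
A Grothendieck category $\Ccal$ is \newterm{locally coherent} if its finitely presentable objects generate it and form an exact abelian subcategory $\fp(\Ccal)$. This subcategory is closed under extensions and determines $\Ccal$ up to equivalence. Such a category $\Ccal$ is \newterm{locally coperfect} if it has a set of generators with the descending chain condition on finitely generated subobjects. Equivalently, $\fp(\Ccal)$ is artinian; see \cite{Roo69} or \cite[\S 13]{PS22}.

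Call a contravariant cohomological $\delta$-functor $(T^n)_{n\ge0}$ on an abelian category \newterm{effaceable} if each element of $T^n(V)$, $n>0$, is killed by pulling back along some epimorphism $V'\to V$. Yoneda's $\Ext^*(-,Y)$ is an example. By dimension shifting, a morphism of effaceable $\delta$-functors which is bijective in degree zero is bijective in every degree. This is the principle behind the following criterion.

\begin{lemma}[{\cite[3.1.10, 3.1.16]{BBD82}, \cite[Theorem~3.11]{PV18}}]\label{realization}
Let $\Tcal$ be $\Db(R)$ or $\Dfg(R)$, and let $\Hcal$ be the heart of a bounded t-structure in $\Tcal$. Suppose that every morphism $Y\to Z[n]$ with $Y,Z\in\Hcal$ and $n>0$ becomes zero after composition with some epimorphism $Y'\to Y$ of $\Hcal$. Then the inclusion of $\Hcal$ extends to a triangle equivalence $\Db(\Hcal)\cong\Tcal$.
\end{lemma}

\subsection{CM-excellent rings}
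A \newterm{codimension function} is a function $\ed\colon\Spec R\to\Zbb$ with $\ed(\qq)-\ed(\pp)=\height(\qq/\pp)$ for all $\pp\subseteq\qq$. The ring $R$ is \newterm{CM-excellent} if it is universally catenary, the formal fibres of its local rings are Cohen--Macaulay, and every finitely generated $R$-algebra has open Cohen--Macaulay locus.

\begin{theorem}[{Kawasaki \cite[Theorem~1.3]{Kaw08}}]\label{Kawasaki}
A CM-excellent ring which has a codimension function is a quotient of a Cohen--Macaulay ring.
\end{theorem}

\section{Restrictability of the Cohen--Macaulay t-structure}\label{s:restrict}

In this section and the next, $R=S/I$ for a Cohen--Macaulay ring $S$ of finite dimension $N$, and $\ed(\pp)$ is the height of the preimage of $\pp$ in $S$. This is a codimension function with values in $[0,N]$. By \cite[Theorem~3.11]{AJS10}, the filtration of $\Spec R$ by the sets $\{\pp\mid\ed(\pp)\ge i\}$ defines a t-structure in $\D(R)$ with
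\begin{align*}
\Pcal^{\le0}&=\{X\mid H^i(X)_\pp=0\text{ whenever }i>\ed(\pp)\},\\
\Pcal^{\ge0}&=\{X\mid H^i_\pp(X)=0\text{ whenever }i<\ed(\pp)\};
\end{align*}
see \cite[\S 2.3]{HNS24} for this way of writing the second class. We have $\D^{\le0}\subseteq\Pcal^{\le0}\subseteq\D^{\le N}$, hence $\D^{\ge N}\subseteq\Pcal^{\ge0}\subseteq\D^{\ge0}$, so we obtain a bounded t-structure in $\Db(R)$.

If $X\in\Pcal^{\le0}$ is bounded, the support of $H^i(X)_\pp$ has dimension at most $\ed(\pp)-i$, so $H^n_\pp(X)=0$ for $n>\ed(\pp)$ by Grothendieck's vanishing theorem. Lemma~\ref{formula} therefore applies, and the heart is $\Hcal^\ed$. This is the \newterm{Cohen--Macaulay heart} $\HCM$. Any other codimension function $\ed'$ differs from $\ed$ by a constant on each connected component of $\Spec R$. Shifting on each component gives
\begin{equation}\label{e:independent}
\Hcal^{\ed'}\cong\Hcal^{\ed}\quad\text{and}\quad\Acal^{\ed'}\cong\Acal^{\ed}.
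\end{equation}

Given a prime $\pp$, call an object \newterm{$\pp$-negligible} if its identity morphism is annihilated by an element outside $\pp$. This property is preserved by each $P^j$, by extensions in $\Db(R)$, and by subquotients in the heart.

\begin{lemma}\label{annihilator}
Assume $R=S$, and let $\pp$ be a prime of height $c$. If $L$ is a finitely generated module such that $L_\pp$ has finite length, then $P^j(L)$ is $\pp$-negligible for all $j<-c$.
\end{lemma}
\begin{proof}
We use ascending induction on $j$, for all $L$ at once; note that $P^j(L)=0$ for $j<-N$. Each factor in a prime filtration of $L$ is either $S/\pp$, or $S/\qq$ with $\qq\not\subseteq\pp$. Factors of the second kind are $\pp$-negligible, so it is enough to treat $L=S/\pp$.

Choose a regular sequence $x_1,\dots,x_c$ in $\pp$ and put $W=S/(x_1,\dots,x_c)$. For $\qq\in\Supp W$ we have $\depth W_\qq=\dim W_\qq=\height\qq-c$. Thus $W[-c]$ is in the heart, and $P^j(W)=0$ for $j\ne-c$. As $\pp$ is minimal in $\Supp W$, there is an exact sequence $0\to S/\pp\to W\to L'\to0$ with $L'_\pp$ of finite length. For $j<-c$ it exhibits $P^j(S/\pp)$ as a quotient of $P^{j-1}(L')$, which is $\pp$-negligible by induction.
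\end{proof}

\begin{prop}\label{restrict}
The t-structure $(\Pcal^{\le0},\Pcal^{\ge0})$ restricts to $\Dfg(R)$.
\end{prop}
\begin{proof}
Restriction of scalars to $S$ preserves $\Pcal^{\le0}$ and $\Pcal^{\ge0}$, so it commutes with truncation. It also detects finite generation. We may thus assume $R=S$.

By noetherian induction, fix a non-empty closed set $Z\subseteq\Spec S$ and assume that all truncations of $X\in\Dfg(S)$ lie in $\Dfg(S)$ whenever $\Supp X\subsetneq Z$. Let $\pp$ be a minimal prime of $Z$, of height $c$. If $X\in\Dfg(S)$ is supported in $Z$, then $\bigoplus_iH^i(X)_\pp$ has finite length. We show by a second induction, on this length, that $\tau^{\ge1}X\in\Dfg(S)$. This suffices, since $X$ can be shifted.

\step{Case 1: $H^i(X)_\pp\ne0$ for some $i\le c$.}
Take the least such $i$. By (L3), a non-zero socle element of $H^i(X)_\pp$ gives a morphism $(S/\pp)[-i]\to X$ which is injective on cohomology at $\pp$. Its cone $X'$ is supported in $Z$ and has smaller length at $\pp$. Since $(S/\pp)[-i]\in\Pcal^{\le0}$, we have $\tau^{\ge1}X\cong\tau^{\ge1}X'$, and the second induction applies.

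\step{Case 2: $H^i(X)_\pp=0$ for all $i\le c$.}
Let $j\le0$. The object $P^j(H^i(X)[-i])=P^{j-i}(H^i(X))$ is $\pp$-negligible for every $i$: by Lemma~\ref{annihilator} if $i>c$, and because $H^i(X)$ is $\pp$-negligible if $i\le c$. Hence $P^j(X)$ is $\pp$-negligible for all $j\le0$, and so is $U=\tau^{\le0}X$. Choose $s\notin\pp$ annihilating $U$, and let $K$ be the complex $S\xrightarrow{s}S$ in degrees $-1$ and $0$. In the triangle
\[
U\otimes_SK\longrightarrow X\otimes_SK\longrightarrow(\tau^{\ge1}X)\otimes_SK\overset{+}{\longrightarrow}
\]
the first term is isomorphic to $U\oplus U[1]$, and the third belongs to $\Pcal^{\ge0}$. Therefore
\[
\tau^{\le-1}(X\otimes_SK)\cong\tau^{\le-1}U\oplus U[1].
\]
The support of $X\otimes_SK$ is contained in $Z\cap V(s)\subsetneq Z$, so the left-hand side is in $\Dfg(S)$. The same then holds for $U$, and hence for $\tau^{\ge1}X$.
\end{proof}

\section{The Cohen--Macaulay heart}\label{s:heart}

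We keep the setting of Section~\ref{s:restrict} and abbreviate $\Hcal=\Hcal^\ed$ and $\Acal=\Acal^\ed$. By Proposition~\ref{restrict}, $\Acal$ is the heart of a bounded t-structure in $\Dfg(R)$ and an exact abelian subcategory of $\Hcal$. The objects of $\Hcal$ have cohomology in degrees $[0,N]$, so $\Hcal$ is closed under coproducts in $\D(R)$ by (L1).

For $X\in\Hcal$ put $t_\pp(X)=H^{\ed(\pp)}(X)_\pp$. These functors have the following properties.
\begin{enumerate}[(T1)]
\item Each $t_\pp$ preserves coproducts and is right exact, as $H^{\ed(\pp)+1}(-)_\pp$ vanishes on $\Hcal$.
\item If $\pp$ is minimal in $\Supp X$, then $X_\pp$ is concentrated in degree $\ed(\pp)$, by (L2). In particular, $t_\pp(X)\ne0$.
\item If $X\in\Acal$, then $t_\pp(X)$ has finite length over $R_\pp$ and vanishes for almost all $\pp$. Indeed, $\ed\ge i$ on the support of $H^i(X)$, so the primes of this support with $\ed(\pp)=i$ are among its minimal primes.
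\end{enumerate}

\begin{lemma}\label{artinian}
The category $\Acal$ is artinian.
\end{lemma}
\begin{proof}
For $X\in\Acal$ put $\ell_i(X)=\sum_{\ed(\pp)=i}\length t_\pp(X)$, which is finite by (T3). Let $0\to Y\to X\to Q\to0$ be exact in $\Acal$ with $Q\ne0$, and let $i$ be the least value of $\ed$ on $\Supp Q$. If $\ed(\pp)\le i$, then $\pp$ lies outside $\Supp Q$ or is minimal in it. Thus $H^{\ed(\pp)-1}(Q)_\pp=0$ by (T2), and
\[
0\longrightarrow t_\pp(Y)\longrightarrow t_\pp(X)\longrightarrow t_\pp(Q)\longrightarrow0
\]
is exact. It follows that $\ell_j(Y)=\ell_j(X)$ for $j<i$, while $\ell_i(Y)<\ell_i(X)$. So the sequence $(\ell_0,\dots,\ell_N)$ drops in the lexicographic order, which is a well-ordering.
\end{proof}

\begin{lemma}\label{generation}
For every $X\in\Db(R)$ there is a morphism $G\to X$, with $G$ a coproduct of objects of $\Acal$, which induces an epimorphism $G\to P^0(X)$ in $\Hcal$.
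\end{lemma}
\begin{proof}
Let $G\to X$ be the sum of all morphisms $V\to X$ with $V$ in a skeleton of $\Acal$. Fix a prime $\pp$ and put $c=\ed(\pp)$. By Lemma~\ref{formula} and (L2), it is enough to show that the $R_\pp$-linear map $H^c_\pp(G)\to H^c_\pp(X)$ is surjective.

By (L1), any $\xi\in H^c_\pp(X)$ is in the image of the map induced by a morphism $g\colon M_\pp\to X_\pp$, where $M=(R/\pp^n)[-c]$ for some $n$. The objects $P^j(M)$ lie in $\Acal$ by Proposition~\ref{restrict}. As $H^i_\pp(M)=0$ for $i\ne c$, formula \eqref{e:formula} and (L3) give $P^j(M)_\pp=0$ for $j\ne0$. Hence $V=P^0(M)$ satisfies $V_\pp\cong M_\pp$. By (L3) again, $g$ is, up to a unit of $R_\pp$, the localization of a morphism $V\to X$. So $\xi$ comes from $H^c_\pp(G)$.
\end{proof}

\begin{prop}\label{heart}
The heart $\Hcal$ is a locally coherent and locally coperfect Grothendieck category with $\fp(\Hcal)=\Acal$. There are triangle equivalences $\Db(\Hcal)\cong\Db(R)$ and $\Db(\Acal)\cong\Dfg(R)$.
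\end{prop}
\begin{proof}
The functor $\bigoplus_\pp H^{\ed(\pp)}_\pp$ from $\Hcal$ to $R$-modules is exact, preserves coproducts and kills no non-zero object. It therefore preserves colimits and reflects exactness, so direct limits are exact in $\Hcal$. By Lemma~\ref{generation}, $\Acal$ generates $\Hcal$. Thus $\Hcal$ is a Grothendieck category.

Every $V\in\Acal$ is finitely generated in $\Hcal$. Indeed, if $\bigoplus_\lambda Y_\lambda\to V$ is an epimorphism, then by (T1) and (T3) some finite subsum maps onto $t_\pp(V)$ for all $\pp$, and its cokernel in $V$ vanishes by (T2). So the finitely generated objects are the quotients of objects of $\Acal$. Since $\Acal$ is closed under kernels, an epimorphism from a finitely generated object onto $V$ has finitely generated kernel. This means that $V$ is finitely presentable \cite[\S V.3]{Ste75}. Conversely, a finitely presentable object is the cokernel of a morphism in $\Acal$. Hence $\fp(\Hcal)=\Acal$, and $\Hcal$ is locally coherent. It is locally coperfect by Lemma~\ref{artinian}.

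Finally, let $f\colon Y\to Z[n]$ be given, with $Y,Z\in\Hcal$ and $n>0$. Complete it to a triangle $X\to Y\to Z[n]\overset{+}{\to}$. Then $P^0(X)\to Y$ is an epimorphism. With $G\to X$ as in Lemma~\ref{generation}, the composite $G\to Y$ is an epimorphism which kills $f$. If $Y\in\Acal$, a finite subsum of $G$ already maps onto $Y$. Both equivalences now follow from Lemma~\ref{realization}.
\end{proof}

\section{Artinian hearts and CM-excellent rings}\label{s:artinian}

In this section $R$ is an arbitrary commutative noetherian ring, and $\Dfg(R)$ carries a bounded t-structure whose heart $\Acal$ is artinian.

\begin{prop}\label{recognition}
There is a function $\ed\colon\Spec R\to\Zbb$ with $\Acal=\Acal^\ed$. Each value of $\ed$ is a degree in which some object of $\Acal$ has non-zero cohomology.
\end{prop}
\begin{proof}
Fix a prime $\pp$, and consider the objects $Y\in\Acal$ for which the cohomology of $Y_\pp$ is non-zero and of finite length. One of the $P^j(R/\pp)$ is such an object, since all of them are annihilated by $\pp$. Let $Y,Y'$ be two such objects, let $a$ be the highest cohomological degree of $Y_\pp$, and let $b$ be the lowest one of $Y'_\pp$. Then
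\[
\Hom(Y,Y'[b-a])_\pp\cong\Hom_{R_\pp}(H^a(Y)_\pp,H^b(Y')_\pp)\ne0.
\]
There are no negative extensions in a heart, so $b\ge a$. As $Y$ and $Y'$ were arbitrary, all these complexes $Y_\pp$ are concentrated in one and the same degree. We call it $\ed(\pp)$.

Let $i\ne\ed(\pp)$ and suppose that $H^i_\pp(Y)\ne0$ for some $Y\in\Acal$. Choose such a $Y$ for which the ideal $\ann Y=\{r\in R\mid r\cdot\mathrm{id}_Y=0\}$ is maximal. If every element of $\pp$ acted nilpotently on $Y$, then $Y_\pp$ would have cohomology of finite length, and $H^i_\pp(Y)=H^i(Y)_\pp$ would vanish by the first paragraph. So some $x\in\pp$ is not nilpotent on $Y$. Since $Y$ is artinian, the subobject $J=x^nY$ satisfies $xJ=J$ for some $n\ge1$. We get exact sequences
\[
0\longrightarrow K\longrightarrow J\overset{x}{\longrightarrow}J\longrightarrow0,
\qquad
0\longrightarrow J\longrightarrow Y\longrightarrow Q\longrightarrow0
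\]
in $\Acal$. Both $K$ and $Q$ are annihilated by $\ann Y$ and by $x^n$, so $H^i_\pp(K)=H^i_\pp(Q)=0$ by maximality. The first sequence shows that $x$ is injective on the $\pp$-torsion module $H^i_\pp(J)$, which is therefore zero. The second now gives $H^i_\pp(Y)=0$, a contradiction.

Thus $\Acal\subseteq\Acal^\ed$, and equality holds by Lemma~\ref{formula}.
\end{proof}

\begin{prop}\label{excellent}
The function $\ed$ is a codimension function, and $R$ is CM-excellent.
\end{prop}
\begin{proof}
The object $X=\bigoplus_jP^j(R)$ of $\Acal^\ed$ has full support, so $\depth X_\pp=\ed(\pp)$ for every $\pp$. Fix a prime $\mm$, let $\Rh$ be the completion of $R_\mm$, and let $D$ be a normalized dualizing complex over $\Rh$. The local cohomology of $\Xh=X\otimes_R\Rh$ at the maximal ideal is concentrated in degree $\ed(\mm)$. By local duality \cite[\S\S V.6--V.7]{Har66}, $\RHom_{\Rh}(\Xh,D)$ is concentrated in degree $-\ed(\mm)$.

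Let $\PP$ be a prime of $\Rh$, lying over $\pp\in\Spec R$. Then $\Xh_\PP\ne0$, and $D_\PP[-\dim\Rh/\PP]$ is a normalized dualizing complex over $\Rh_\PP$. Local duality over this ring gives $\depth\Xh_\PP=\ed(\mm)-\dim\Rh/\PP$. On the other hand, the depth formula for the flat local map $R_\pp\to\Rh_\PP$ \cite[Corollary~2.6]{Iye99} says that $\depth\Xh_\PP=\depth X_\pp+\depth(\Rh_\PP/\pp\Rh_\PP)$. Hence
\begin{equation}\label{e:depth}
\depth(\Rh_\PP/\pp\Rh_\PP)=\ed(\mm)-\ed(\pp)-\dim\Rh/\PP.
\end{equation}

For $\pp\subseteq\mm$, every minimal prime $\PP$ of $\pp\Rh$ lies over $\pp$ and makes the left-hand side zero. So $\Rh/\pp\Rh$ is equidimensional of dimension $\ed(\mm)-\ed(\pp)$. This dimension is also $\height(\mm/\pp)$, so $\ed$ is a codimension function. Moreover, all the rings $(R/\pp)_\mm$ are formally equidimensional, so $R$ is universally catenary \cite[Theorem~31.6]{Mat89}. As $\Rh/\pp\Rh$ is equidimensional and catenary, the right-hand side of \eqref{e:depth} equals $\dim(\Rh_\PP/\pp\Rh_\PP)$ for every $\PP$ over $\pp$. Thus the formal fibres are Cohen--Macaulay.

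It remains to consider Cohen--Macaulay loci. For a prime $\pp$, formula \eqref{e:formula} and (L3) give $P^j(R/\pp)_\pp=0$ for $j\ne-\ed(\pp)$. These complexes have closed support and almost all of them are zero, so they all vanish after inverting some $f\notin\pp$. If $\qq\supseteq\pp$ and $f\notin\qq$, then \eqref{e:formula} shows that $H^i_\qq(R/\pp)$ is non-zero in only one degree. Therefore $(R/\pp)_f$ is Cohen--Macaulay.

Now let $B$ be a finitely generated $R$-algebra which is a domain, and let $\pp$ be the kernel of $R\to B$. Then $B_f$ is a non-zero quotient of a polynomial ring over $(R/\pp)_f$. Quotients of Cohen--Macaulay rings have open Cohen--Macaulay locus \cite[Exercise~24.2]{Mat89}, so $B$ is Cohen--Macaulay on a non-empty open set. By the Nagata criterion \cite[Theorem~24.5]{Mat89}, every finitely generated $R$-algebra has open Cohen--Macaulay locus.
\end{proof}

\section{Derived equivalences and quotients of Cohen--Macaulay rings}\label{s:main}

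One more lemma is needed, to pass from equivalences of large derived categories to the setting of Section~\ref{s:artinian}.

\begin{lemma}\label{small}
Let $\Ccal$ be a locally coherent Grothendieck category, and identify $\Db(\Ccal)$ with $\Db(R)$ by a triangle equivalence. Then the standard t-structure $(\Pcal^{\le0},\Pcal^{\ge0})$ of $\Db(\Ccal)$ restricts to a bounded t-structure in $\Dfg(R)$ with heart $\fp(\Ccal)$. Moreover, $\Ccal\subseteq\D^{\ge-N}\cap\D^{\le N}$ for some $N$.
\end{lemma}
\begin{proof}
Let $E$ be an injective cogenerator of the category of $R$-modules, and choose $N$ with $R\in\Pcal^{\le N}$ and $E\in\Pcal^{\ge-N}$. Testing cohomology with $\Hom(R,-)$ and $\Hom(-,E)$ gives $\Pcal^{\ge0}\subseteq\D^{\ge-N}$ and $\Pcal^{\le0}\subseteq\D^{\le N}$. Taking orthogonals gives $\D^{\le-N}\subseteq\Pcal^{\le0}$ and $\D^{\ge N}\subseteq\Pcal^{\ge0}$. So the two t-structures have the same uniformly bounded families. Such a family has a coproduct, which can be computed termwise on either side.

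Let $\Tcal$ be the thick subcategory of those $X$ for which all $P^j(X)$ lie in $\fp(\Ccal)$. We have to show that $\Tcal=\Dfg(R)$.

\step{The inclusion $\Tcal\subseteq\Dfg(R)$.}
Any epimorphism of $\Ccal$ onto a finitely presentable object is dominated by an epimorphism in $\fp(\Ccal)$. Hence, for objects $Y_k\in\Ccal$, both $\bigoplus_k\Ext^*_\Ccal(-,Y_k)$ and $\Ext^*_\Ccal(-,\bigoplus_kY_k)$ are effaceable on $\fp(\Ccal)$. They agree in degree zero, so they agree in all degrees (see \S\ref{ss:abelian}). By d\'evissage, $\Hom(V,-)$ preserves uniformly bounded coproducts for every $V\in\Tcal$. Applying this to shifts of injective $R$-modules, whose coproducts are injective, we see that $\Hom_R(H^i(V),-)$ preserves coproducts of injective modules.

Suppose that $H^i(V)$ contains a strictly ascending chain of submodules $M_k$, with union $M$. Embed each $M/M_k$ in an injective module $E_k$. The resulting map $M\to\bigoplus_kE_k$ extends to $H^i(V)$, and none of its components is zero. This is a contradiction, so $V\in\Dfg(R)$.

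\step{The inclusion $\Dfg(R)\subseteq\Tcal$.}
Represent $R$ by a right bounded complex over $\Ccal$ whose terms are coproducts of finitely presentable objects. Let $G$ be its brutal truncation to the degrees $\ge-N$. The cone of $G\to R$ lies in $\Pcal^{<-N}\subseteq\D^{<0}$, so the identity of $R$ factors through $G$. The bounded complex $G$ is the directed union of its subcomplexes $G_\lambda$ whose terms are finite subsums. Since $\Hom(R,-)=H^0$ preserves uniformly bounded coproducts, the five lemma and induction on the number of terms give $\Hom(R,G)=\varinjlim_\lambda\Hom(R,G_\lambda)$. So $R$ is a retract of some $G_\lambda$, and $\Tcal$ contains all perfect complexes.

Finally, let $X\in\Dfg(R)$ and $j\in\Zbb$. Truncating a free resolution gives a morphism $X'\to X$ from a perfect complex, with cone in $\D^{\le j-2-N}\subseteq\Pcal^{\le j-2}$. Then $P^j(X)\cong P^j(X')$ is finitely presentable.
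\end{proof}

\begin{theorem}[{Hrbek--Martini \cite[Theorem~6.2]{HM24}}]\label{main}
For a commutative noetherian ring $R$, consider these statements:
\begin{enumerate}[(a)]
\item $R$ is a quotient of a finite-dimensional Cohen--Macaulay ring;
\item $\Db(R)$ is triangle equivalent to $\Db(\Ccal)$ for some locally coherent and locally coperfect category $\Ccal$;
\item $\Dfg(R)$ is triangle equivalent to $\Db(\Acal)$ for some artinian abelian category $\Acal$;
\item $\Dfg(R)$ is triangle equivalent to $\Db(\Bcal)^\op$ for some noetherian abelian category $\Bcal$.
\end{enumerate}
We have $\mathrm{(a)\Leftrightarrow(b)\Rightarrow(c)\Leftrightarrow(d)}$, and $\mathrm{(c)\Rightarrow(a)}$ when $\dim R<\infty$. Under \textup{(a)}, any categories as in \textup{(b)}, \textup{(c)} and \textup{(d)} satisfy
\[
\Ccal\cong\HCM,\qquad\Acal\cong\fp(\HCM),\qquad\Bcal\cong\fp(\HCM)^\op.
\]
\end{theorem}
\begin{proof}\leavevmode
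\step{$\mathrm{(a)\Rightarrow(b)}$ and $\mathrm{(a)\Rightarrow(c)}$.}
Apply Proposition~\ref{heart} and Lemma~\ref{artinian}.

\step{$\mathrm{(c)\Leftrightarrow(d)}$.}
Take $\Bcal=\Acal^\op$.

\step{$\mathrm{(b)\Rightarrow(a)}$, and $\mathrm{(c)\Rightarrow(a)}$ when $\dim R<\infty$.}
In either case $\Dfg(R)$ has a bounded t-structure with artinian heart. This heart is $\Acal$ in case (c), and it is $\fp(\Ccal)$ in case (b), by Lemma~\ref{small}. By Propositions~\ref{recognition} and~\ref{excellent}, the heart is $\Acal^\ed$ for a codimension function $\ed$, and $R$ is CM-excellent. In case (b), Lemma~\ref{small} and Proposition~\ref{recognition} also give $|\ed|\le N$, so $\dim R\le2N$. Thus $\dim R<\infty$ in both cases.

Theorem~\ref{Kawasaki} gives $R=S/I$ with $S$ Cohen--Macaulay. After localizing $S$ at $1+I$, every maximal ideal $\mm$ of $S$ contains one of the finitely many minimal primes $\qq$ of $I$. Then $\height\mm=\height\qq+\height(\mm/\qq)\le\height\qq+\dim R$, so $\dim S<\infty$.

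\step{Identification of the categories.}
Assume (a). We have just seen that each of $\Acal$, $\Bcal^\op$ and $\fp(\Ccal)$ is equivalent to $\Acal^\ed$ for some codimension function $\ed$. By \eqref{e:independent} and Proposition~\ref{heart}, each is equivalent to $\fp(\HCM)$. As a locally coherent category is determined by its finitely presentable objects, $\Ccal\cong\HCM$.
\end{proof}

\begin{rmk}
Section~\ref{s:artinian} uses neither a derived equivalence nor a bound on the dimension. So in any Krull dimension, the existence of a bounded t-structure in $\Dfg(R)$ with artinian heart, and in particular condition (c), makes $R$ a quotient of a Cohen--Macaulay ring.
\end{rmk}

\end{document}
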